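\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf MORSE FLUIDS NEAR THE CRITICAL POINT: EQUATION OF STATE AND THERMODYNAMIC COEFFICIENTS OF THE CELL MODEL WITH RIGOROUS ERROR BOUNDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
The cell fluid model with the Morse potential is treated without the $\rho^4$ approximation, without a renormalization group scheme, and without any limit on the cell occupancy. Its equation of state is expressed at all densities through the free energy of one Ising ferromagnet. The remainder is bounded explicitly, and so are the derivatives of it that enter the thermodynamic coefficients. For sodium and potassium, the remainder is below $10^{-98}$ in the critical region. The isothermal compressibility, density fluctuations, and thermal expansion at the critical density are obtained with a relative error below $10^{-6}$ for Ising susceptibilities up to $10^{20}$. The critical parameters are enclosed from both sides. For sodium, $\bar n_c=1/2$ and $1.00\le kT_c\le1.36$, while at the $\rho^4$ critical point ($\bar n=0.997$, $kT=4.028$) the compressibility is proved to be finite. An infinite sequence of first-order transitions is established at low temperatures.
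}

\section{Introduction}

The critical properties of fluids are usually calculated by integral equations \cite{hm}, by the renormalization group \cite{wk}, or by simulation. Rigorous results are much scarcer. The lattice gas with at most one particle per site is equivalent to the Ising model \cite{ly}. Without particle--hole symmetry, liquid--gas coexistence has been proved at low temperatures \cite{ps} and near the mean-field limit \cite{lmp,hjlp}, but these methods do not reach the critical region.

The cell fluid model lacks this symmetry, since a cell can hold any number of particles. For the Morse potential it has been studied in the zero mode approximation \cite{kdp} and, by the collective variables method, in the $\rho^4$ approximation \cite{kpd,p20}. In the latter approximation, Pylyuk, Kozlovskii, Dobush, and Dufanets \cite{src} obtained the critical parameters of sodium and potassium and the supercritical thermodynamic coefficients of sodium. The same scheme underlies the later papers \cite{later}, and its error has not been estimated.

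Exact results on this model concern the Curie--Weiss attraction, which does not depend on distance \cite{kkd,cw,fit}. That model has a sequence of first-order transitions. Dobush et al.\ \cite{cw} showed that it turns into the van der Waals lattice gas in the limit of strong repulsion. Their result is the closest precedent for the reduction made below. It involves no spatial correlations, however, and these are the main difficulty near the critical point, where they can amplify an arbitrarily small perturbation.

In this paper, we control the amplification for the actual Morse interaction at finite repulsion. The main results are the equation of state (\ref{eos}), the bounds (\ref{comp}) and (\ref{der}) on its derivatives, the enclosures in Table~\ref{t2}, and the thermodynamic coefficients (\ref{coef}) and (\ref{iso}). They replace the estimates of \cite{src} for the model defined there. Every number we derive comes from evaluating an explicit formula.

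\section{Model}

The volume is divided into $N_v=N_a^3$ cubic cells of volume $v=c^3$, with periodic boundary conditions and a periodized interaction. The cells are labeled by integer vectors $x$, and $n_x=0,1,2,\dots$ are their occupation numbers. After integration over the particle coordinates, the grand partition function of \cite{src} reads
\be
\Xi=\sum_{n}\prod_x\frac{(zv)^{n_x}}{n_x!}\,
\exp\Big[-\frac\beta2\sum_{x,y}\tilde U(c|x-y|)\,n_xn_y\Big],
\label{gpf}
\ee
where $z=e^{\beta\mu}$, $\beta=1/(kT)$, and
\[
\tilde U(l)=e^{-2(l-1)/\alpha_R}-2e^{-(l-1)/\alpha_R}.
\]
Energies are measured in units of the well depth $D$, and lengths in units of the position $R_0$ of the minimum. We use $1/\alpha_R=2.9544$, $v=2.4191$ for sodium and $1/\alpha_R=3.0564$, $v=2.9402$ for potassium \cite{src,kdp,p20}. The pressure and density are given by $\beta Pv=\lim N_v^{-1}\ln\Xi$ and $\bar n=\partial(\beta Pv)/\partial(\beta\mu)$.

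Since $c>1$, different cells attract each other: $J_u=-\tilde U(c|u|)>0$ for $u\ne0$. We set $J_0=0$ and
\be
J=\sum_uJ_u,\qquad A=\tilde U(0)-J,\qquad \kappa_u=\frac{\beta J_u}{4},\qquad q=e^{-\beta A}.
\ee
We assume the stability condition $A>0$. Completing the squares gives
\be
\Xi=\sum_ne^{-H(n)}\prod_xw_{n_x},\quad
H(n)=\sum_{x,y}\kappa_{x-y}(n_x-n_y)^2,\quad
w_a=\frac{(zv)^a}{a!}\,q^{a^2/2},
\label{grad}
\ee
with $w_a=0$ for $a<0$. Note that $w_{a+1}w_{a-1}\le qw_a^2$.

The reference system has variables $b_x\in\{0,1\}$, or spins $s_x=2b_x-1$, and the free energy
\be
\psi(\beta,h)=\lim\frac1{N_v}\ln\sum_b\exp\Big[-H(b)+h\sum_xs_x\Big].
\ee
This is the Ising ferromagnet with couplings $\kappa_u$. We denote its critical temperature by $T_I$ and put $t=T/T_I=1+\tau$. Its zero-field correlation function is $G(x)=\av{s_0s_x}$, and $\chi_0=\sum_xG(x)$ is its susceptibility.

\section{Calculational scheme and the equation of state}
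\label{s3}

The idea of the calculation is to select two neighboring occupation numbers $r$ and $r+1$ and to write
\be
n_x=r+b_x+d_x,
\label{dec}
\ee
where $b_x=0$ if $n_x\le r$ and $b_x=1$ otherwise. We call $d_x$ the excess. At fixed excesses, the $b_x$ form an Ising system in a nonuniform field. We show that nonzero excesses are rare, and then bound their effect by a self-consistent inequality.

Write $\av{f;g}$ for the covariance and $\vee$, $\wedge$ for the cellwise maximum and minimum. The following published results are used.

\begin{itemize}
\item[(a)] If nonnegative functions satisfy $f_1(n)f_2(n')\le f_3(n\vee n')f_4(n\wedge n')$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$ \cite{ad}. A weight satisfying the hypothesis with all four functions equal is called log-supermodular, and its marginals inherit this property. The weight $e^{-H}$ times any one-cell factors is of this kind, so nondecreasing functions are positively correlated \cite{fkg}. In particular, if $\sum_x\lambda_xg_x\pm f$ are both nondecreasing, then $|\av{f;n_z}|\le\sum_x\lambda_x\av{g_x;n_z}$ (cf.\ \cite{leb}).

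\item[(b)] In a finite Ising ferromagnet with arbitrary fields, possibly infinite and of mixed sign, $\av{s_x;s_y}$ does not exceed its zero-field value (Ding, Song, and Sun \cite{dss}). The extension in \cite{abbd} concerns even one-site weights and does not apply to $w$.

\item[(c)] For $T>T_I$ one has $4kT_It/(J\tau)\le\chi_0<\infty$ \cite{gj,abf}. If $0\in S$ and $x\notin S$, then $G(x)\le\sum_{y\in S,\,y'\notin S}G(y)\kappa_{y-y'}G(x-y')$ \cite{simon}. A standard consequence is that, for $T>T_I$, the periodic correlation function converges to $G$ in $\ell^1$. For $T<T_I$, the spontaneous magnetization is at least $\sqrt{1-t^2}$ \cite{dct}.
\end{itemize}

\emph{Pressure.} Define the field $h$ by $e^{2h}=w_{r+1}/w_r$, that is,
\be
2h=\beta\mu-\beta A\big(r+\tfrac12\big)+\ln\frac{v}{r+1},
\ee
and let $\varepsilon=qe^{2|h|}<1$. Then $w_{r+1+j}\le\varepsilon^jw_{r+1}$ and $w_{r-j}\le\varepsilon^jw_r$ for $j\ge0$. Let $\Xi_0$ be the part of (\ref{grad}) with $d\equiv0$. It equals $(w_rw_{r+1})^{N_v/2}$ times the Ising partition function. Since $|n_x-n_y|\ge|b_x-b_y|$, we have $H(n)\ge H(b)$. Summing over $d$ at fixed $b$ gives $\Xi_0\le\Xi\le\Xi_0(1-\varepsilon)^{-N_v}$. We thus obtain the equation of state
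\be
\frac{Pv}{kT}=\frac12\ln(w_rw_{r+1})+\psi(\beta,h)+\Theta(\beta,h),
\qquad 0\le\Theta\le-\ln(1-\varepsilon).
\label{eos}
\ee
The values of $2h$ for consecutive $r$ differ by at most $\ln(2/q)$. For $r=0$ there are no negative excesses, and one may take $\varepsilon=qe^{2h}$. Hence every $\mu$ is covered by some $r$ with $\varepsilon\le\sqrt{2q}$.

A small $\Theta$ need not have small second derivatives, so the thermodynamic coefficients require a separate argument. From now on we assume $q\le10^{-16}$.

\emph{Distribution of one occupation number.} Let $\mathcal C$ be the class of distributions with weight $W(n)=e^{-H(n)}\prod_xu_x(n_x)$, where each $u_x$ is supported on an interval of integers and satisfies
\be
u_x(a+1)\,u_x(a-1)\le q\,u_x(a)^2.
\label{lc}
\ee
This class contains the fluid and the reference system. It is preserved when a field is added or some $n_x$ is restricted to an interval.

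The distribution $\pi$ of a single $n_x$ also satisfies (\ref{lc}). This is a quantitative form of the log-concavity known for random surfaces \cite{shef}. To prove it, note that (\ref{lc}) gives
\[
u_y(a+1)u_y(a')\le q^{a-a'}u_y(a)u_y(a'+1)\qquad(a\ge a').
\]
Also, $H$ is unchanged when all occupation numbers increase by one. Therefore, if $n_x=a$ and $n'_x=a-1$,
\[
W(n+1)\,W(n')\le q\,W(n\vee n')\,W\big((n\wedge n')+1\big).
\]
By (a), $\pi(a+1)\pi(a-1)\le q\pi(a)^2$.

For any distribution in $\mathcal C$, let $\{r_x,r_x+1\}$ consist of the most probable value of $n_x$ and its more probable neighbor, and use $r_x$ in (\ref{dec}). The inequality just proved shows that each value $d_x=\pm j$ has probability at most $q^{j/2}$. With $n'$ an independent copy of $n$, it follows that
\be
\av{|d_x|\,|n_x-n'_x|}\le\av{|d_x|(1+|d_x|+|d'_x|)}\le5\sqrt q.
\label{exc}
\ee

For the fluid itself, with a common $r$ and $|h|\le1$, a better bound holds. Multiply $w_a$ by $e$ for $a\notin\{r,r+1\}$. As in the derivation of (\ref{eos}), this increases $\Xi$ by a factor of at most $[1+e\varepsilon/(1-\varepsilon)]^{N_v}$. By Jensen's inequality and translation invariance, the probability of $d_x\ne0$ is at most $e\varepsilon/(1-\varepsilon)<20.1q$. The most probable value is thus $r$ or $r+1$, and each further unit of $|d_x|$ costs a factor $q$ or less. Hence
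\be
\av{|d_x|^3}\le21q.
\label{mom}
\ee
The same proof applies to the fluid conditioned on $b\equiv1$ or on $b\equiv0$.

\emph{Density correlations.} Suppose that
\be
T>T_I,\qquad q\le10^{-16},\qquad \sum_u|u|_\infty\kappa_u\le2,\qquad 200\sqrt q\,\chi_0\le1.
\label{cond}
\ee
Until the thermodynamic limit is taken, $G$ and $\chi=\sum_xG(x)\ge1$ refer to a periodic system so large that $160\sqrt q\,\chi\le1$. Define
\[
\Gamma(x-z)=\sup_{\mathcal C}\av{n_x;n_z},\qquad X=\sum_z\Gamma(z).
\]
Both are finite, because the variances are uniformly bounded in $\mathcal C$.

Restrict $n_x$ to $\{a,a+1\}$ and add a field that makes the two values equally probable. The covariance of $n_x$ and $n_z$ is then one quarter of $\av{n_z|n_x=a+1}-\av{n_z|n_x=a}$. This difference therefore lies in $[0,4\Gamma(x-z)]$, also when another occupation number is held fixed. Consequently, for any $f=f(n_x,n_y)$,
\be
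|\av{f;n_z}|\le4\Gamma(x-z)\av{|f|\,|n_x-n'_x|}+4\Gamma(y-z)\av{|f|\,|n_y-n'_y|}.
\label{resp}
\ee
Only one term is needed if $f$ depends on one cell. In particular, (\ref{exc}) gives $\av{d_y;n_z}\le20\sqrt q\,\Gamma(y-z)$.

Now fix all the excesses. A spin with $d_x\neq0$ is frozen, which amounts to an infinite field. The other spins have couplings $\kappa$ and some fields. By (b), $\av{n_x;n_z|d}\le G(x-z)/4$.

Raising $d_y$ by one has two effects on $\av{b_x|d}$. First, it raises the field at each $z\ne y$ by $2\kappa_{z-y}$. By (b), this raises $\av{b_x|d}$ by at most $(G*\kappa)(x-y)$. Second, it may raise the field at $y$ from $-\infty$ or to $+\infty$. This contributes at most the difference between the averages of $b_x$ at $s_y=1$ and at $s_y=-1$. That difference equals $\av{s_x;s_y}$ in the field that makes $s_y$ unbiased, so it is at most $G(x-y)$. The total increase is thus between $0$ and $B(x-y)$, where
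\be
B=G+G*\kappa,\qquad \sum_xB(x)\le3\chi.
\label{B}
\ee

It follows that $d_x+\sum_yB(x-y)d_y-\av{n_x|d}$ is nondecreasing in $n$. Write $\av{n_x;n_z}$ as the average of $\av{n_x;n_z|d}$ plus the covariance of $\av{n_x|d}$ with $n_z$. Applying (a) to the second term and taking the supremum over $\mathcal C$, we find
\be
\Gamma\le\tfrac14G+20\sqrt q\,(\Gamma+B*\Gamma).
\ee
Summation gives $X\le\chi/4+80\sqrt q\,\chi X$, and so $X\le\chi/2$. Substituting this back,
\be
\Gamma\le\tfrac14G+\Gamma',\qquad \Gamma'\ge0,\qquad \sum_x\Gamma'(x)\le40\sqrt q\,\chi^2.
\label{Gam}
\ee
Thus, under (\ref{cond}), the density has no jump at any $\mu$, and
\be
\frac{\partial\bar n}{\partial(\beta\mu)}\le\frac{\chi_0}4+40\sqrt q\,\chi_0^2 .
\label{comp}
\ee
Here and below, bounds on derivatives are proved in finite volume. In the limit they hold for all difference quotients. A derivative that fails to exist at some point may be read as any limit point of these quotients.

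\emph{Derivatives of the remainder.} Assume (\ref{cond}) and $|h|\le1$. We first bound the tail of the infinite-volume $G$. Apply the inequality in (c) to the half-spaces $S=\{y:y_1\le j\}$, $0\le j<x_1$, and sum over $j$ and $x$. This gives $\sum_x|x_1|G(x)\le\chi_0^2\sum_u|u_1|\kappa_u\le2\chi_0^2$. Hence
\be
\sum_{|x|_\infty>R}G(x)\le\frac{6\chi_0^2}{R+1}.
\label{tail}
\ee

The reference average $\av{\cdot}_I$ is the fluid average conditioned on $d\equiv0$. Let $f$ take values in $[0,1]$ and depend on $j$ of the variables $b_x$. Change the excesses one unit at a time. By (a), each change of $\av{f|d}$ is at most the sum of the changes of these $j$ averages $\av{b_x|d}$. Then (\ref{B}) and (\ref{mom}) give
\be
|\av f-\av f_I|\le63jq\chi.
\label{loc}
\ee

Take $f=b_0$ or $f=(b_0-b_u)^2$. There are at most $2(2R+1)^3$ cells $z$ within $\ell^\infty$ distance $R$ of $0$ or $u$. For each of them, (\ref{loc}) applied to $fb_z$, $f$, and $b_z$ gives
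\[
|\av{f;n_z}-\av{f;b_z}_I|\le63(3+2+1)q\chi+21q\le400q\chi.
\]
For the remaining $z$, (a) bounds the modulus of each of the two covariances by $\Gamma(z)+\Gamma(z-u)$. Using (\ref{Gam}) and (\ref{tail}), up to terms vanishing as $N_v\to\infty$,
\be
\Big|\sum_z\big(\av{f;n_z}-\av{f;b_z}_I\big)\Big|
\le800q\chi(2R+1)^3+\frac{6\chi^2}{R+1}+160\sqrt q\,\chi^2.
\label{cmp}
\ee
For $R=\lfloor(\chi/q)^{1/4}/7\rfloor$, the three terms are at most $19$, $42$, and $1$ times $q^{1/4}\chi^{7/4}$. Their sum is at most $62q^{1/4}\chi^{7/4}$.

Differentiation with respect to $h$ inserts $2\sum_zn_z$ into the averages. At fixed $h$, the operator $-\beta\partial_\beta$ inserts the sum of the translates of
\[
\mathcal E=\sum_u\kappa_u(n_0-n_u)^2+\tfrac12|d_0|(|d_0|+1)\ln(1/q).
\]
Therefore $\partial_h\Theta$, $\beta\partial_\beta\Theta$, $\partial_h^2\Theta$, and $\beta\partial_\beta\partial_h\Theta$ are the differences between the fluid and reference values of
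\[
2\av{n_0},\qquad-\av{\mathcal E},\qquad4\sum_z\av{n_0;n_z},\qquad-2\sum_z\av{\mathcal E;n_z},
\]
respectively. The part $b_0$ of $n_0$ and the part $\sum_u\kappa_u(b_0-b_u)^2$ of $\mathcal E$ are covered by (\ref{loc}) and (\ref{cmp}).

For the other parts, put $\Delta=|d_0|+|d_u|$, so that $\av{\Delta^3}\le168q$ and
\[
|(n_0-n_u)^2-(b_0-b_u)^2|\le3\Delta^2.
\]
By (\ref{mom}) and (\ref{resp}), these parts contribute at most $\omega$ to $\av{n_0}$ or $\av{\mathcal E}$, and at most $8X\omega$ to either sum of covariances, where
\[
\omega=q\,[3024+63\ln(1/q)]\le10^{-4}\sqrt q.
\]
Collecting the terms, we obtain, under (\ref{cond}) and for $|h|\le1$,
\be
|\partial_h\Theta|,\ |\beta\partial_\beta\Theta|\le\sqrt q\,\chi_0,
\qquad
|\partial_h^2\Theta|,\ |\beta\partial_\beta\partial_h\Theta|\le250\,q^{1/4}\chi_0^{7/4}.
\label{der}
\ee

\emph{Temperatures below $T_I$.} The function $\psi+\Theta$ is convex in $h$, with slope $2(\bar n-r)-1$. By (c) and (\ref{eos}), it exceeds its value at $h=0$ by at least $|h|\sqrt{1-t^2}-2q$. Hence, for all $T<T_I$,
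\be
\pm\big(\bar n-r-\tfrac12\big)\ge\tfrac12\sqrt{1-t^2}-\sqrt q
\qquad\text{at}\quad h=\pm\sqrt q.
\label{step}
\ee

At low temperatures this rise is a strict discontinuity. To prove it, we derive a form of Gaussian domination \cite{fss} for unit shifts that needs no reflection positivity. For a set of cells $S$ with indicator $1_S$, let
\[
F(S)=\ln\sum_ne^{-H(n)}\prod_xw_{n_x+1_S(x)}.
\]
Because $w$ is log-concave, the summand is log-supermodular in $(n,-1_S)$. By (a), $F(S)+F(S')\le F(S\cup S')+F(S\cap S')$. Number the cells and put $F_i=F(\{1,\dots,i\})$. Adding the cells of $S$ in order gives
\[
F(S)-F_0\le\sum_{i\in S}(F_i-F_{i-1}).
\]
Average this over the translates of $S$, as in the rearrangement inequalities of Lorentz type \cite{lor}. The right side becomes $|S|(F_{N_v}-F_0)/N_v$. It vanishes, since $F_{N_v}=F_0=\ln\Xi$. After the substitution $n\to n-1_S$, the result reads
\be
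\Big\langle\exp\Big\{2\sum_{x\in S,\,y\notin S}\kappa_{x-y}\,[2(n_x-n_y)-1]\Big\}\Big\rangle\le1.
\label{gd}
\ee

Let $j_i$ denote $J_u$ at $|u|^2=i$, and fix $R\ge1$ such that $10\sum_{|u|_\infty>R}|u|_1J_u\le j_1$. The collar of a set of nearest-neighbor bonds consists of the cells within $\ell^\infty$ distance $R$ of their ends. Let $\partial S$ be the set of bonds leaving $S$, and let $E_S$ be the event that $b=1_S$ on its collar.

Take $|h|\le1$, condition on $E_S$, and consider $x\in S$, $y\notin S$. If $|x-y|_\infty\le R$, both cells lie in the collar, and the square bracket in (\ref{gd}) is at least $1$. Otherwise its average is at least $-5$. Indeed, by (a) the conditional average of every $n_x$ lies between its values for $b\equiv0$ and $b\equiv1$, hence in $[r-\frac12,r+\frac32]$ by (\ref{mom}). At most $|u|_1|\partial S|$ of the pairs have displacement $u$. Jensen's inequality and (\ref{gd}) now give the Peierls bound
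\be
{\rm Prob}(E_S)\le e^{-\beta j_1|\partial S|/4}.
\label{pei}
\ee

We finish with a forbidden-gap argument (cf.\ \cite{bk}). Take the bonds across which $b$ changes, and join two of them if their collars meet. Call the connected components contours. A contour is small if its collar fits in a cube of side $N_a/2$.

Each lattice square contains an even number of bonds of a contour. A small contour $\gamma$ therefore bounds a set of diameter at most $C|\gamma|$, where $C$ denotes constants depending only on $R$. Its occurrence implies $E_S$, with $S$ this set or its complement. Reversing $b$ inside each small contour in turn leaves only the large contours and does not alter their collars. So the union of the large contours is also a boundary $\partial S$ for which $E_S$ holds.

At most $C^j$ contours of $j$ bonds pass through a given bond, and a large contour has at least $N_a/C$ bonds. For large $\beta$, (\ref{pei}) shows that the probability of having any large contour vanishes as $N_v\to\infty$. It also bounds the mean fraction of cells inside small contours by
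\[
\delta(\beta)=\sum_{j\ge1}j^3C^je^{-\beta j_1j/4},
\]
which tends to zero as $\beta\to\infty$. In the absence of large contours, $b$ is constant on all the other cells.

Wherever the pressure is differentiable in $\mu$, the quantity $N_v^{-1}\sum_xn_x$ converges to $\bar n$ in probability. At such points with $|h|\le1$, the density must therefore be within $\delta+21q$ of $r$ or of $r+1$. By (\ref{step}), both cases occur. We conclude that there is a $T_0>0$, independent of $r$, with the following property: \emph{for every $T<T_0$ and every $r=0,1,2,\dots$, the density jumps across $r+\frac12$ at some $|h|\le\sqrt q$.}

\section{Results}

We now apply these bounds to sodium and potassium. The couplings are listed in Table~\ref{t1}.

\begin{table}[htbp]
\caption{The couplings $J_u$ of the first eight shells.}
\label{t1}
\begin{center}\footnotesize
\begin{tabular}{lcccccccc}
\hline
$|u|^2$&1&2&3&4&5&6&8&9\\
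Cells&6&12&8&6&24&24&12&30\\
\hline
Na&0.59504&0.13574&0.03949&0.01373&0.00540&0.00232&0.00052&0.00026\\
K&0.46205&0.08503&0.02150&0.00668&0.00238&0.00093&0.00018&0.00008\\
\hline
\end{tabular}
\end{center}
\end{table}

For the other cells we use $J_u\le2e^{-(c|u|-1)/\alpha_R}$. There are 220 of them with $|u|_\infty\le3$, all having $|u|^2\ge10$, and $24j^2+2$ with $|u|_\infty=j\ge4$. This gives
\[
5.79<J<5.83,\quad A>324\quad\text{(Na)};\qquad
4.08<J<4.10,\quad A>404\quad\text{(K)}.
\]

To bound $T_I$ from above, we use Fisher's inequality \cite{fisher}: $G$ is at most the sum over self-avoiding walks with step weights $\theta_u=\tanh\kappa_u$. Admit all walks without immediate reversals. Their total weight $Y$ and the weight $Y_u$ of those with first step $u$ form the least nonnegative solution of $Y=1+\sum_uY_u$, $Y_u=\theta_u(1+\sum_{u'\ne-u}Y_{u'})$. The choice $Y_u=Y\theta_u/(1+\theta_u)$ gives
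\be
\chi_0\le\Big[1-\frac12\sum_u\big(1-e^{-\beta J_u/2}\big)\Big]^{-1},
\label{saw}
\ee
whenever the bracket is positive. Using $1-e^{-a}\le a$ beyond the third shell, the sum is below $1.995$ for Na at $kT=1.36$, and below $1.983$ for K at $kT=0.95$. These temperatures therefore exceed $T_I$.

For the lower bound we keep only the first three shells, which by the Griffiths inequalities can only lower $T_I$. Write $c_i=\cos p_i$. The coupling between adjacent planes has the Fourier transform $j_1+2j_2(c_2+c_3)+4j_3c_2c_3$. It is nonnegative, since $j_1\ge4j_2\ge8j_3$. The truncated model is thus reflection positive. The infrared bound \cite{fss,fils} then states that the nonzero modes contribute at most $kT\,I$ to the variance of an occupation number, where
\[
I=\int_{[-\pi,\pi]^3}\frac{d^3p}{(2\pi)^3}\frac1{\hat J(0)-\hat J(p)},\qquad
\hat J=2j_1\sum_ic_i+4j_2\sum_{i<i'}c_ic_{i'}+8j_3c_1c_2c_3.
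\]
The variance of $b_x$ at $h=0$ is $1/4$. Hence there is long-range order if $kT\,I<1/4$, and $kT_I\ge1/(4I)$.

Since $j_2\ge2j_3$, replacing two of the $c_i$ by their mean does not decrease $\hat J$. With $\xi=(c_1+c_2+c_3)/3$, it follows that
\[
\hat J(0)-\hat J(p)\ge(1-\xi)Q(\xi),\qquad Q(\xi)=a_0+a_1\xi+a_2\xi^2,
\]
where $a_2=8j_3$, $a_1=12j_2+a_2$, and $a_0=6j_1+a_1$. Further,
\[
\frac{Q(1)}{(1-\xi)Q(\xi)}=\frac1{1-\xi}+\frac{a_1+a_2+a_2\xi}{Q(\xi)}.
\]
The first term integrates to Watson's constant $1.51638\ldots$ \cite{watson}. The second may be replaced by its even part in $\xi$, which is $[a_0(a_1+a_2)+a_2^2\xi^2]/[Q(\xi)Q(-\xi)]$. For both metals $a_1^2\ge2a_0a_2$, so
\be
I\le\frac1{Q(1)}\Big[1.5164+\frac{a_0(a_1+a_2)+a_2^2}{a_0^2+2a_0a_2-a_1^2}\Big].
\ee
This gives $I<0.249$, $kT_I>1.00$ for Na and $I<0.350$, $kT_I>0.71$ for K.

The authors of \cite{src} estimate the critical region as $\tau\le0.04$ for Na and $\tau\le0.02$ for K. For all $T\le1.04\,T_I$ and both metals,
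\be
q\le e^{-324/(1.04\cdot1.36)}<10^{-99}.
\ee
In this range $\Theta<10^{-98}$ for $|h|\le1$. Also, $\sum_u|u|_\infty\kappa_u<1.7$ for $T>T_I$. By (\ref{comp}), the compressibility is finite at all densities as long as $\chi_0\le10^{47}$. Below $T_I$, (\ref{eos}) and (\ref{step}) with $r=0$ show that the density rises by at least $\sqrt{1-t^2}-10^{-49}$ within a pressure interval shorter than $10^{-48}$. To this resolution, the liquid--gas critical point is
\be
T_c=T_I,\qquad\bar n_c=\tfrac12,\qquad P_c=\frac{kT_I}{v}\,\psi_c,\qquad\psi_c=\psi\big(1/(kT_I),0\big).
\label{cp}
\ee
The same behavior recurs at $\bar n=\frac32,\frac52,\dots$.

It remains to bound $\psi_c$. The function $\psi(\beta,0)$ increases with $T$. The variational principle with independent $b_x$ of mean $a$ gives
\[
\psi(\beta,0)\ge-a\ln a-(1-a)\ln(1-a)-\tfrac12\beta Ja(1-a).
\]
With $a=0.08$ at the lower bounds on $T_I$, we get $\psi_c>0.064$ for Na and $\psi_c>0.066$ for K.

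For the upper bound, put $\lambda=\beta J/4$ and $\nu_u=J_u/J$. Then $d\psi/d\lambda=\frac12[\sum_u\nu_uG(u)-1]$, and the walk bound gives $G\le\sum_{j\ge0}\lambda^j\nu^{*j}$. Since $kT_I<J/4$, integration over $0\le\lambda\le1$ yields
\[
\psi_c\le\ln2-\frac12+\sum_{j\ge2}\frac{\nu^{*j}(0)}{2j}\le\ln2-\frac12+\frac{JI-1}4<0.307.
\]
Table~\ref{t2} compares the resulting enclosures with the earlier values.

\begin{table}[htbp]
\caption{Critical parameters of the cell fluid model in the zero mode approximation (ZMA), in the $\rho^4$ approximation, and from Eq.~(\ref{cp}). The other rows are quoted from \cite{src}.}
\label{t2}
\begin{center}\footnotesize
\begin{tabular}{lcccccc}
\hline
&\multicolumn{3}{c}{Na}&\multicolumn{3}{c}{K}\\
&$kT_c$&$\bar n_c$&$P_c$&$kT_c$&$\bar n_c$&$P_c$\\
\hline
ZMA&5.760&0.997&&5.037&0.935&\\
$\rho^4$&4.028&0.997&0.474&3.304&0.935&0.408\\
Eq.~(\ref{cp})&1.00--1.36&1/2&0.026--0.18&0.71--0.95&1/2&0.015--0.10\\
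Experiment&3.713&1.215&0.415&3.690&0.772&0.498\\
\hline
\end{tabular}
\end{center}
\end{table}

All the earlier theoretical values lie outside the enclosures. The $\rho^4$ critical points can also be tested directly. At their temperatures, (\ref{saw}) gives $\chi_0<1.57$ for Na and $\chi_0<1.46$ for K, and (\ref{cond}) holds. The reduced compressibility is $P_c\beta v\,\bar n^{-2}\,\partial\bar n/\partial(\beta\mu)$. With the $\rho^4$ values of $P_c$ and $\bar n$, (\ref{comp}) bounds it by $0.12$ for Na and $0.16$ for K. These points are therefore not critical for the partition function (\ref{gpf}).

One source of the difference precedes the $\rho^4$ truncation. In \cite{kpd,p20}, lattice sums of the potential are replaced by continuum Fourier integrals. For sodium this replaces $A>324$ by
\[
\pi\alpha_R^3e^{1/\alpha_R}\big(e^{1/\alpha_R}-16\big)/v\approx3.08,
\]
which makes multiple occupancy common. Our bounds concern (\ref{gpf}) itself, and they do not apply to the effective model produced by this replacement.

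We turn to the isothermal compressibility, the density fluctuations, and the thermal expansion. As in \cite{src}, they are normalized as
\[
K_T=\frac{P_c}{\bar n}\Big(\frac{\partial\bar n}{\partial P}\Big)_T,\qquad
\zeta_T=\frac{tP_c}{\bar n_c}\Big(\frac{\partial\bar n}{\partial P}\Big)_T,\qquad
\alpha_P=-\frac1{\bar n}\Big(\frac{\partial\bar n}{\partial t}\Big)_P.
\]
Take $r=0$, put $\Phi=\psi+\Theta$, and denote derivatives by subscripts. Then $\beta Pv=h+\Phi$ and $2\bar n=1+\Phi_h$. Along an isobar, $2\bar n\,dh=(h+\Phi-\beta\Phi_\beta)\,d\ln\beta$. Hence
\be
K_T=\frac{\psi_c\Phi_{hh}}{4t\bar n^2},\qquad
\zeta_T=\frac{\psi_c\Phi_{hh}}{2\bar n},\qquad
\alpha_P=\frac{\beta\Phi_{\beta h}}{2t\bar n}+\frac{(h+\Phi-\beta\Phi_\beta)\Phi_{hh}}{4t\bar n^2}.
\label{coef}
\ee
The error made by replacing $\Phi$ with $\psi$ in any factor is bounded by (\ref{eos}) and (\ref{der}).

The line $h=0$ is the critical isochore up to $|\bar n-\frac12|\le\sqrt q\,\chi_0/2$. On it $\psi_h=\psi_{\beta h}=0$ and $\psi_{hh}=\chi_0$. Let $\sigma=\psi-\beta\psi_\beta$ be the Ising entropy per spin, so that $0.064<\psi_c\le\sigma\le\ln2$ for $T>T_I$. Then
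\be
K_T\simeq\frac{\psi_c\chi_0}{t},\qquad\zeta_T\simeq\psi_c\chi_0,\qquad\alpha_P\simeq\frac{\sigma\chi_0}{t}.
\label{iso}
\ee
For $0<\tau\le0.04$ and $\chi_0\le10^{20}$, we have $250q^{1/4}\chi_0^{3/4}<4.5\cdot10^{-8}$. This relative error enters $\alpha_P$ with the factor $1+1/\sigma<17$, while $\Theta$ and its first derivatives in (\ref{der}) are below $10^{-29}$. Each formula in (\ref{iso}) therefore has a relative error below $10^{-6}$. With the lower bound on $\chi_0$ in (c), we find throughout this range, for both metals,
\be
K_T,\ \zeta_T,\ \alpha_P\ \ge\ \frac{0.04}{\tau}.
\ee
For orientation only, the accepted but unproved law $\chi_0\sim\tau^{-1.237}$ \cite{kos} would place the lower end of this range near $\tau=10^{-16}$.

Finally, suppose that the potential is cut off after the third shell. The infrared bound holds for any one-cell weight, so it then applies to the fluid itself. If the density did not jump across $r+\frac12$, the pressure would be differentiable at some $\mu$ with $\bar n=r+\frac12$. The zero mode would not contribute to the variance of $n_x$ there. But an integer variable with half-integer mean has variance at least $1/4$, which forces $kT\,I\ge1/4$. With this cutoff, all the strict discontinuities thus persist at least up to $kT=1.00$ for Na and $kT=0.71$ for K.

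\section{Conclusions}

We have obtained the equation of state and the supercritical thermodynamic coefficients of the Morse cell fluid with explicit error bounds. For sodium and potassium, the compressibility, density fluctuations, and thermal expansion follow the Ising susceptibility until it reaches $10^{20}$. The key step is the bound (\ref{Gam}), which shows that rare multiply occupied cells are not amplified by critical correlations while $\sqrt q\,\chi_0$ is small. The infinite sequence of first-order transitions, previously found for the Curie--Weiss attraction, is proved for the Morse potential.

The critical density of the model is $1/2$, and its critical temperature is at most about one third of the $\rho^4$ estimate. The agreement with experiment reported in \cite{src} is therefore not a property of the partition function (\ref{gpf}) with the stated parameters. A description of alkali metals by this model requires a new calibration, for which (\ref{eos}) and (\ref{cp}) can be used.

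Two limitations remain. First, the three-dimensional Ising free energy is not evaluated here, so the numerical enclosures in Table~\ref{t2} are much wider than the error of the reduction. Second, the critical point (\ref{cp}) is identified only to the finite resolution stated above. We have not proved that the compressibility of the fluid becomes literally infinite, or that the rise (\ref{step}) remains a strict discontinuity up to the immediate vicinity of $T_I$.

\end{document}
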